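\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{On the Slater expansion of Laughlin functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Laughlin, Moore-Read and Read-Rezayi functions of $N$
fermions have exponentially small overlap with every Slater determinant.
For odd powers of the Vandermonde determinant we find the order of the
largest normalized coefficient, and we disprove the assertion that it
belongs to Dunne's almost uniform state. The companion assertion on the
unnormalized coefficients is proved in two ranges.
\end{abstract}

\maketitle

\section{Introduction}

The odd powers $\Delta^m$ of the Vandermonde determinant are Laughlin's
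wave functions for the fractional quantum Hall effect \cite{L}. Expanding
them in Slater determinants is the same as expanding $\Delta^{m-1}$ in
Schur functions. This expansion was taken up by Dunne \cite{D} and by Di
Francesco, Gaudin, Itzykson and Lesage \cite{DGIL}, who found product
formulas for special coefficients. Dunne asked which terms dominate, and
he singled out one determinant of almost uniform density. In the form
recorded by Ortiz, Nussinov, Dukelsky and Seidel \cite{ONDS} there are two
assertions. In the basis of normalized determinants the largest coefficient
belongs to the exponents
\[
\ell^D=(m(N-1)-1,\ m(N-2),\ \dots,\ 2m,\ m,\ 1),
\]
and without normalization it belongs to the maximally bunched state, whose
exponents are consecutive. We know of no proof of either assertion.

The question also makes sense without a basis. One may ask for the largest
squared overlap of the Laughlin function with a Slater determinant of
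arbitrary orbitals. Minus its logarithm is called the geometric
entanglement. Zhang and Liu \cite{ZL1} computed it for small $N$ and
observed linear growth in $N$; see \cite{ZL2} for recent numerical work on
related overlaps. A linear upper bound follows by counting dimensions, so
the problem is to prove a linear lower bound.

We prove this lower bound. It holds for every clustered function of
positive filling, and so it covers the Moore-Read and Read-Rezayi functions
\cite{MR,RR} and their quasihole states. In particular no Slater
determinant carries more than an exponentially small part of the norm. The
idea is to turn the vanishing of the function at coinciding points
\cite{H,TK} into many commuting constraints, and to show by a Wronskian
argument that a Slater determinant violates a positive proportion of them.
We then show that the first assertion above is false for every odd $m\geq3$
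and all large $N$. The largest normalized coefficient exceeds that of
$\ell^D$ by the factor $(N!)^{(m-1)/4}e^{O(N)}$.

On the second assertion our result is only partial. We prove it when
$m\geq100N^{12}$, and for all $m$ and $N$ we prove it among the exponents
of the first layer. It remains open in general, even for $m=3$. We also do
not prove that the geometric entanglement divided by $N$ has a limit.

The plan is as follows. Section 2 fixes the notation and collects the known
results that are used. In Section 3 we construct localized orbitals, bound
the overlaps, and treat the normalized and the unnormalized coefficients in
turn. Section 4 proves the inequality for generalized Vandermonde
determinants that is needed for large $m$.

\section{Slater determinants}

Let $d\mu=\pi^{-1}d^2z$ and $\mathcal H=L^2(\mathbb C,e^{-|z|^2}d\mu)$. The
entire functions form a closed subspace $\F$ with orthonormal basis
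$\varphi_j=z^j/\sqrt{j!}$, $j\geq0$. We write $\F_M$ for the span of the
$\varphi_j$ with $j<M$. A \emph{Slater determinant} is a unit vector
$(N!)^{-1/2}\det(f_a(z_b))$ of $\bigwedge^N\mathcal H$, where the orbitals
$f_1,\dots,f_N$ are orthonormal.

For integers $\ell_1>\dots>\ell_N\geq0$ put $a_\ell=\det(z_b^{\ell_a})$ and
$\ell!=\prod_a\ell_a!$. The $a_\ell$ are orthogonal, and
$\|a_\ell\|^2=N!\,\ell!$. With $\delta=(N-1,\dots,1,0)$ we have
$a_\delta=\Delta=\prod_{i<j}(z_i-z_j)$. Throughout, $m=2s+1\geq3$ is odd,
$N\geq2$, and
\[
\Delta^m=\sum_\ell c_\ell\,a_\ell .
\]
Thus $c_\ell$ is the coefficient of $z^\ell$, and $c_{m\delta}=1$. The
normalized coefficient, measured relative to that of $m\delta$, and the
weight of $\ell$ are
\[
b_\ell=|c_\ell|\Big(\frac{\ell!}{(m\delta)!}\Big)^{1/2},\qquad
w_\ell=\frac{b_\ell^2}{\sum_{\ell'}b_{\ell'}^2}.
\]

The maximally bunched exponents are $\ell^*=\delta+s(N-1)(1,\dots,1)$. Let
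$\int_T$ denote the average over the torus $|z_1|=\dots=|z_N|=1$. There
$\Delta^m\overline{a_{\ell^*}}=\pm|\Delta|^{2s+2}$. Dyson's identity
\cite{G} states that $\int_T|\Delta|^{2r}=(rN)!/(r!)^N$ for integers
$r\geq0$. Hence, as in \cite{D,DGIL},
\begin{equation}\label{E:dyson}
c_\ell=\frac1{N!}\int_T\Delta^m\overline{a_\ell},\qquad
|c_{\ell^*}|=\frac{((s+1)N)!}{((s+1)!)^N\,N!}\geq (N!)^s .
\end{equation}
The inequality holds because there are at least $((s+1)!)^N$ words in which
each of $s+1$ letters occurs $N$ times.

An antisymmetric polynomial $\Psi$ is called \emph{$k$-clustered} if the
symmetric polynomial $\Psi/\Delta$ vanishes whenever $k+1$ of the variables
coincide. The function $\Delta^m$ is $1$-clustered. The fermionic
Moore-Read function is $2$-clustered, and the fermionic Read-Rezayi
function of level $k$ is $k$-clustered \cite{MR,RR}. In each case the degree
in one variable is $O(N)$.

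For a unit vector $g\in\mathcal H$ let $n(g)$ be the projection of
$\bigwedge^N\mathcal H$ onto the states in which $g$ is occupied. If the
$g_x$ form a finite orthonormal family, the $n(g_x)$ commute. If $S$ is a
Slater determinant and $P$ is the projection onto the span of its orbitals,
then
\begin{equation}\label{E:wick}
\Big\langle S,\prod_{x\in A}n(g_x)S\Big\rangle
=\det\big(\langle Pg_x,g_y\rangle\big)_{x,y\in A}.
\end{equation}
So the set of occupied $x$ is a determinantal process whose kernel is a
positive contraction. Such processes are negatively associated, by a
theorem of Lyons \cite{Ly}. We use this in the following form.

\begin{lemma}\label{L:lyons}
Let $\mathcal X$ be a determinantal random subset of a finite set, with a
positive contraction as kernel. For disjoint subsets $A_1,\dots,A_r$,
\[
\mathbb P(A_i\not\subset\mathcal X\ \text{for all } i)\leq
\prod_{i=1}^r\big(1-\mathbb P(A_i\subset\mathcal X)\big).
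\]
\end{lemma}

\section{Clustered functions and Slater determinants}

\subsection{Localized orbitals}

For $w\in\mathbb C$ the magnetic translation
$(U_wf)(z)=e^{z\bar w-|w|^2/2}f(z-w)$ is unitary on $\mathcal H$ and
preserves $\F$. The product $U_wU_{w'}$ equals $U_{w+w'}$ up to a phase.
Put $\varphi_{w,j}=U_w\varphi_j$. For $f\in\F$,
\begin{equation}\label{E:jet}
\langle f,\varphi_{w,j}\rangle
=\frac{e^{-|w|^2/2}}{\sqrt{j!}}\big((\partial-\bar w)^jf\big)(w).
\end{equation}

These vectors are not orthogonal for different $w$, so we cut them off. Let
$B$ be the open unit disk, $\gamma_j=\|1_B\varphi_j\|^2>0$, and
\[
g_{w,j}=\gamma_j^{-1/2}U_w(1_B\varphi_j).
\]
For fixed $w$ the $g_{w,j}$ are orthonormal and are supported in $w+B$.
Expanding $U_w^{-1}f$ in the basis $\varphi_i$ and using rotation
invariance, we get
\begin{equation}\label{E:cut}
\langle f,g_{w,j}\rangle=\gamma_j^{1/2}\langle f,\varphi_{w,j}\rangle,
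\qquad f\in\F .
\end{equation}
Fix $k\geq1$ and set $Q_w=n(g_{w,0})\,n(g_{w,1})\cdots n(g_{w,k})$.

\begin{lemma}\label{L:kill}
If $\Psi$ is $k$-clustered, then $Q_w\Psi=0$ for every $w$.
\end{lemma}

\begin{proof}
It suffices to show that the contraction of $\Psi$ with
$g_{w,0}\otimes\dots\otimes g_{w,k}$ in the first $k+1$ variables is zero.
By (\ref{E:jet}) and (\ref{E:cut}) this contraction is a multiple of
\[
\prod_{j=0}^k(\partial_{z_{j+1}}-\bar w)^j\,\Psi\Big|_{z_1=\dots=z_{k+1}=w}.
\]
The operator has order $k(k+1)/2$. At this point $\Delta$ vanishes to order
at least $k(k+1)/2$ in $z_1,\dots,z_{k+1}$, and $\Psi/\Delta$ vanishes to
order at least one.
\end{proof}

For an operator $0\leq P\leq1$ on $\F$ define
\[
\rho_P(w)=\langle P\varphi_{w,0},\varphi_{w,0}\rangle,\qquad
D_P(w)=\det\big(\langle P\varphi_{w,i},\varphi_{w,j}\rangle\big)_{0\leq i,j\leq k}.
\]
These functions are continuous, $0\leq D_P\leq\rho_P\leq1$, and
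$\int\rho_P\,d\mu=\operatorname{Tr}P$. Conjugating $P$ by a magnetic
translation translates both functions.

\begin{lemma}\label{L:local}
For every $R>0$ there is $\varepsilon=\varepsilon(k,R)>0$ with the
following property. If $\Sigma$ is a translate of the square $[0,R]^2$ and
$0\leq P\leq1$, then
\[
\int_\Sigma\rho_P\,d\mu\geq k+1\quad\Longrightarrow\quad
\int_\Sigma D_P\,d\mu\geq\varepsilon .
\]
\end{lemma}

\begin{proof}
We may fix $\Sigma$. Suppose that there are operators $P_n$ which satisfy
the hypothesis and have $\int_\Sigma D_{P_n}d\mu\to0$. A subsequence
converges in the weak operator topology to some $0\leq P\leq1$. Along it
$\rho_{P_n}\to\rho_P$ and $D_{P_n}\to D_P$ pointwise and boundedly. Hence
$\operatorname{Tr}P\geq k+1$ and $D_P=0$ on $\Sigma$.

For $w\in\Sigma$ the vectors $P^{1/2}\varphi_{w,j}$, $0\leq j\leq k$, are
therefore linearly dependent. If $f_0,\dots,f_k$ lie in the range of
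$P^{1/2}$, it follows that $\det(\langle f_i,\varphi_{w,j}\rangle)=0$. By
(\ref{E:jet}) and column operations, this determinant is a nonzero multiple
of the Wronskian of $f_0,\dots,f_k$ at $w$. Entire functions whose
Wronskian vanishes on an open set are linearly dependent. So $P$ has rank
at most $k$, and $\operatorname{Tr}P\leq k$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:global}
For every $L\geq1$ there is $c_0=c_0(k,L)>0$ such that
$\int D_P\,d\mu\geq c_0N$ whenever $N\geq64(k+1)$, $M\leq LN$, and $P$ is
the projection onto an $N$-dimensional subspace of $\F_M$.
\end{lemma}

\begin{proof}
We regard $\rho_P\,d\mu$ as a distribution of total mass $N$. Since
$\|zf\|^2\leq M\|f\|^2$ for $f\in\F_M$, we have
$\int|w|^2\rho_P\,d\mu\leq LN^2$. So the disk $|w|^2\leq2LN$ has mass at
least $N/2$.

Tile the plane by translates of $[0,R]^2$, where $R^2=128L(k+1)$. The
number of squares that meet the disk is at most
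\[
\Big(\frac{2\sqrt{2LN}}R+2\Big)^2\leq\frac{16LN}{R^2}+8\leq\frac N{4(k+1)} .
\]
Those among them of mass less than $k+1$ have total mass at most $N/4$.
Every square has mass at most $R^2/\pi$, because $\rho_P\leq1$. Hence at
least $\pi N/(4R^2)$ squares have mass at least $k+1$, and Lemma
\ref{L:local} applies to each of them.
\end{proof}

\subsection{The overlap with a Slater determinant}

We are ready for the main theorem.

\begin{theorem}\label{T:main}
For $k\geq1$ and $L\geq1$ there is $c=c(k,L)>0$ with the following
property. Let $N\geq64(k+1)$ and $M\leq LN$, and let
$\Psi\in\bigwedge^N\F_M$ be a $k$-clustered unit vector. Then
\[
(eL)^{-N}\leq\sup_S|\langle S,\Psi\rangle|^2\leq e^{-cN},
\]
where $S$ runs through all Slater determinants.
\end{theorem}

\begin{proof}
The space $\bigwedge^N\F_M$ has an orthonormal basis of
$\binom MN\leq(eL)^N$ Slater determinants. This gives the lower bound.

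The projection of a Slater determinant onto $\bigwedge^N\F_M$ is a
multiple, of modulus at most one, of a Slater determinant with orbitals in
$\F_M$. So for the upper bound we may assume that the orbitals of $S$ lie
in $\F_M$. Let $P$ be the projection onto their span.

The average of $\sum_{w\in u+2\mathbb Z[i]}D_P(w)$ over $u\in[0,2)^2$ is
$\frac\pi4\int D_P\,d\mu$. By Lemma \ref{L:global} there is thus a finite
subset $W$ of some $u+2\mathbb Z[i]$ with
\[
\sum_{w\in W}D_P(w)\geq c_0N/2 .
\]
The disks $w+B$, $w\in W$, are disjoint. Hence the $g_{w,j}$ with $w\in W$
and $0\leq j\leq k$ are orthonormal, and $\Pi=\prod_{w\in W}(1-Q_w)$ is an
orthogonal projection. By Lemma \ref{L:kill} we have $\Pi\Psi=\Psi$, so
\[
|\langle S,\Psi\rangle|^2=|\langle \Pi S,\Psi\rangle|^2\leq\langle S,\Pi S\rangle .
\]
By (\ref{E:wick}) and (\ref{E:cut}),
$\langle S,Q_wS\rangle=\gamma D_P(w)$ with $\gamma=\gamma_0\cdots\gamma_k$.
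Lemma \ref{L:lyons} now gives
\[
\langle S,\Pi S\rangle\leq\prod_{w\in W}\big(1-\gamma D_P(w)\big)
\leq e^{-\gamma c_0N/2}. \qedhere
\]
\end{proof}

\begin{corollary}\label{C:main}
The geometric entanglement of the Laughlin, Moore-Read and Read-Rezayi
functions, at a fixed filling, lies between two positive multiples of $N$
for all large $N$. An orthonormal family of Slater determinants that
carries half of the squared norm has at least $e^{cN}/2$ members. In
particular $w_\ell\leq e^{-cN}$ for all $\ell$.
\end{corollary}

The same holds for their quasihole states with $O(N)$ added flux quanta,
since these are again clustered and have degree $O(N)$ in each variable.

\subsection{The normalized coefficients}

In this subsection $m$ is fixed, and implied constants depend only on $m$.
Put
\[
h_i(\ell)=\sum_{j\leq i}(m\delta_j-\ell_j),\qquad
h(\ell)=\sum_{i<N}h_i(\ell).
\]
With $x_i=z_{i+1}/z_i$ we have
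\begin{equation}\label{E:x}
\Delta^m=z^{m\delta}\prod_{i<j}(1-x_ix_{i+1}\cdots x_{j-1})^m .
\end{equation}
For $|\ell|=|m\delta|$, the number $c_\ell$ is the coefficient of
$\prod x_i^{h_i(\ell)}$ in the last product.

\begin{lemma}\label{L:near}
If $c_\ell\neq0$, then $b_\ell\leq2^{h(\ell)}e^{mN}$.
\end{lemma}

\begin{proof}
Replace the minus signs in (\ref{E:x}) by plus signs and put $x_i=1/2$.
This gives
\[
2^{-h(\ell)}|c_\ell|\leq\prod_{i<j}(1+2^{i-j})^m\leq e^{mN}.
\]
All $h_i(\ell)$ are nonnegative, so $m\delta$ majorizes $\ell$. Since
$\log\Gamma$ is convex, $\ell!\leq(m\delta)!$.
\end{proof}

\begin{theorem}\label{T:normalized}
As $N\to\infty$,
\[
\max_\ell b_\ell=(N!)^{(m-1)/4}e^{O(N)},\qquad
\sum_\ell b_\ell^2=(N!)^{(m-1)/2}e^{O(N)}.
\]
\end{theorem}

\begin{proof}
It is enough to bound the sum from above and the maximum from below.

Put $C_N=\prod_{a<N}m^aa!$. Since
$\sum_a|z|^{2a}/(m^aa!)=e^{|z|^2/m}$, Hadamard's inequality gives
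$|\Delta|^2e^{-\sum|z_i|^2/m}\leq C_N$. The integral of the left side with
respect to $d\mu^{\otimes N}$ is $N!\,m^NC_N$. Therefore
$\|\Delta^m\|^2\leq N!\,m^NC_N^m$, and
\[
\sum_\ell b_\ell^2\leq m^N\prod_{a<N}\frac{m^{ma}(a!)^m}{(ma)!}.
\]
By Stirling's formula the $a$-th factor is $O((a+1)^{(m-1)/2})$. This
proves the upper bound.

For the lower bound let $r$ be maximal with $r(r+1)/2\leq N$. Starting from
the smallest entry, divide $m\delta$ into consecutive blocks of sizes
$1,2,\dots,r$, followed by blocks of size one. A block of size $n$ consists
of the numbers $y+mx$, where $y$ is its mean and
$x=-\frac{n-1}2,\dots,\frac{n-1}2$. Replace these by the integers $y+x$,
and call the resulting sequence $\ell$.

At the boundary between two blocks $h_i(\ell)=0$, so we may put $x_i=0$ in
(\ref{E:x}). Thus $c_\ell$ is the product of the maximally bunched
coefficients of the blocks; this is the factorization property of
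\cite{DGIL}. By (\ref{E:dyson}),
\[
\log|c_\ell|\geq s\sum_{n\leq r}\log n!=\frac s2N\log N-O(N).
\]

It remains to compare the factorials. The function $G(t)=\log\Gamma(t+1)$
satisfies $0<G''(t)\leq1/t$. In the block of size $n\geq2$ all entries are
at least $mn(n-1)/2$. Moreover $\sum x=0$ and $\sum x^2=n(n^2-1)/12$.
Taylor's formula and convexity give
\[
\sum_x\big(G(y+mx)-G(y+x)\big)\leq\sum_x\big(G(y+mx)-G(y)\big)
\leq\frac{m(n+1)}{12}.
\]
Summing over the blocks, $\log((m\delta)!/\ell!)=O(N)$. Since
$s/2=(m-1)/4$, the lower bound follows.
\end{proof}

\begin{corollary}
For every odd $m\geq3$ and all large $N$, the largest normalized
coefficient of $\Delta^m$ does not belong to $\ell^D$. More generally, if
$h(\ell)=O(N)$, then $w_\ell\leq(N!)^{-(m-1)/2}e^{O(N)}$, whereas
$\max_\ell w_\ell=e^{-\Theta(N)}$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{L:near}, Theorem \ref{T:normalized} and Corollary
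\ref{C:main}, and note that $h(\ell^D)=N-1$.
\end{proof}

The coefficient of $\ell^D$ can be read off from (\ref{E:x}). It is the sum
of $(-m)^p$ over the decompositions of $\{1,\dots,N-1\}$ into $p$
intervals, so $|c_{\ell^D}|=m(m-1)^{N-2}$. Hence $b_{\ell^D}=e^{O(N)}$,
which gives the factor stated in the introduction.

\subsection{The unnormalized coefficients}

We say that $\ell$ lies in the \emph{first layer} if
$\ell_N\geq\ell^*_N-1$ or $\ell_1\leq\ell^*_1+1$. For a box $x=(i,j)$ of a
partition $\la$ let $\kappa(x)=j-i$ be its content. Let $f^\la$ be the
number of standard tableaux of shape $\la$. For $\la\vdash n$ and
$0<\alpha<1$ put
\[
A_\la=\frac{f^\la\prod_{x\in\la}(\alpha-\kappa(x))}{\alpha(\alpha+1)\cdots(\alpha+n-1)}.
\]

\begin{lemma}\label{L:corner}
One has $A_{(1^n)}=1$, and $|A_\la|<1$ for every other $\la\vdash n$.
\end{lemma}

\begin{proof}
The first statement is clear. The branching rule for $f^\la$ gives
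\[
(n-1+\alpha)A_\la=\sum_x(\alpha-\kappa(x))A_{\la\setminus x},
\]
where $x$ runs through the corners of $\la$. We claim that
\begin{equation}\label{E:corner}
\sum_x|\alpha-\kappa(x)|\leq n-1+\alpha,
\end{equation}
with strict inequality if some corner has positive content.

To a corner with $\kappa>0$ assign the $\kappa$ boxes of its row that lie
strictly above the diagonal. To a corner with $\kappa\leq0$ assign the
$|\kappa|+1$ boxes of its column that lie on or below the diagonal. These
sets are disjoint. The term $|\alpha-\kappa|$ equals the number of assigned
boxes minus $\alpha$ in the first case, and minus $1-\alpha$ in the second.
If there is no corner of the second kind, the box $(1,1)$ is not assigned.
This proves the claim.

Induction now gives $|A_\la|\leq1$. Suppose that $\la$ contains the box
$(1,2)$. Either (\ref{E:corner}) is strict, or every $\la\setminus x$ still
contains this box. So the strict inequality also follows by induction.
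\end{proof}

\begin{theorem}\label{T:bunched}
Let $\ell\neq\ell^*$. Then $|c_\ell|<|c_{\ell^*}|$ in each of the following
cases:

{\rm(1)} $\ell$ lies in the first layer;

{\rm(2)} $m\geq100N^{12}$.
\end{theorem}

\begin{proof}
We may assume that $|\ell|=|\ell^*|$, since otherwise $c_\ell=0$.

(1) The substitution $z_i\mapsto1/z_i$ interchanges the two conditions that
define the first layer. So assume $\ell=\ell^*+\la-(1^N)$ with
$\la\vdash N$. Then $a_\ell=a_{\ell^*}s_\la/e_N$, and by (\ref{E:dyson})
\[
\frac{c_\ell}{c_{\ell^*}}
=\frac{\int_T e_N\overline{s_\la}\,|\Delta|^{2s+2}}{\int_T|\Delta|^{2s+2}}.
\]
Put $\alpha=1/(s+1)$. The Jack functions $P_\nu^{(\alpha)}$ are orthogonal
both for the weight $|\Delta|^{2/\alpha}$ and for the scalar product
$\langle p_\nu,p_{\nu'}\rangle_\alpha=\delta_{\nu\nu'}z_\nu\alpha^{l(\nu)}$,
and $P^{(\alpha)}_{(1^N)}=e_N$ \cite[VI.10]{M}. Hence the quotient is the
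coefficient of $P_{(1^N)}^{(\alpha)}$ in $s_\la$, that is,
$\langle s_\la,e_N\rangle_\alpha/\langle e_N,e_N\rangle_\alpha$.

Expanding in power sums shows that $\langle s_\la,e_N\rangle_\alpha$ is the
value of $s_{\la'}$ at $p_1=p_2=\dots=\alpha$. By the hook-content formula
\cite[I.3, Ex.~4]{M} this value is
$f^\la\prod_{x\in\la}(\alpha-\kappa(x))/N!$. Therefore
$c_\ell/c_{\ell^*}=A_\la$, which is the case $q=1$ of Stembridge's first
layer formula \cite{S}. Now apply Lemma \ref{L:corner}.

(2) Let $\E$ be the expectation for the probability density proportional to
$|\Delta|^{2s}$ on the torus, and put $G_\ell=|a_\ell|^2/N^N$. By
(\ref{E:dyson}) and the Cauchy-Schwarz inequality,
\[
\frac{c_\ell^2}{c_{\ell^*}^2}\leq\frac{\E G_\ell}{\E G_\delta}.
\]
Dyson's identity gives
\[
\E G_\delta=\prod_{i=1}^N\frac{sN+i}{(s+1)N}
\geq1-\frac{N-1}{2(s+1)}>1-\frac{N-1}{2s}.
\]
Since $\ell\neq\ell^*$ and $|\ell|=|\ell^*|$, the entries of $\ell$ are not
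consecutive. Also $s\geq49N^{12}$. So the assertion follows from Lemma
\ref{L:G} below, whose proof occupies Section 4.
\end{proof}

\begin{lemma}\label{L:G}
If $s\geq49N^{12}$ and the entries of $\ell$ are not consecutive integers,
then $\E G_\ell\leq1-\frac{N-1}{2s}$.
\end{lemma}

\section{Analysis of $G_\ell$}

Write $z_r=e^{ix_r}$ and $p_d=\sum_rz_r^d$. Then
\[
G_\ell=\det(I+K),\qquad K_{aa}=0,\qquad
K_{ab}=p_{\ell_a-\ell_b}/N\quad(a\neq b).
\]
The matrix $I+K$ is positive semidefinite. By Fischer's inequality, for
every nonzero difference $d=\ell_a-\ell_b$,
\begin{equation}\label{E:fischer}
G_\ell\leq1-|p_d|^2/N^2 .
\end{equation}

The density is proportional to $e^{-H}$, where
$H=-2s\sum_{r<t}\log|\sin\frac{x_t-x_r}2|$. With
$\sigma_{rt}=\sin^{-2}\frac{x_t-x_r}2$, its Hessian is
\begin{equation}\label{E:hess}
H''(v,\bar v)=\frac s2\sum_{r<t}|v_r-v_t|^2\sigma_{rt}.
\end{equation}
All our functions are symmetric and invariant under rotation. So we may
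order the points cyclically and write
\[
x_r=\phi+\frac{2\pi r}N+u_r,\qquad\sum_ru_r=0 .
\]
The vector $u$ then has density proportional to $e^{-H}$ on a simplex. This
density vanishes to order $2s$ on the boundary, which justifies the
integrations by parts below. Let $\zeta=e^{2\pi i/N}$ and
$\hat u(j)=\sum_r\zeta^{jr}u_r$. We assume $s\geq49N^{12}$ from now on.

\begin{lemma}\label{L:moments}
The following hold.

{\rm(1)} $\E|u|^2\leq2/s$ and $\E|u|^3\leq3s^{-3/2}$.

{\rm(2)} $\E|\hat u(j)|^2\geq\big(1-\frac Ns\big)\frac N{sj(N-j)}$ for
$1\leq j<N$.

{\rm(3)} $\E|p_d|^2\geq N^3/s$ for $d\geq N^2$.
\end{lemma}

\begin{proof}
(1) The point $u=0$ is critical for $H$, and $\sigma_{rt}\geq1$. So
(\ref{E:hess}) gives $u\cdot\nabla H\geq sN|u|^2/2$. Integration by parts
gives $\E[|u|^{2n}\,u\cdot\nabla H]=(N-1+2n)\E|u|^{2n}$. Taking $n=0$ and
$n=1$ we get $\E|u|^2\leq2/s$ and $\E|u|^4\leq4/s^2$. H\"older's inequality
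gives the bound on the third moment.

For the other two parts we need the mean of $\sum\sigma_{rt}$. The addition
formula for the cotangent gives
\[
|\nabla H|^2=s^2\Big(2\sum_{r<t}\sigma_{rt}-\frac{N(N^2-1)}3\Big),
\qquad\operatorname{tr}H''=s\sum_{r<t}\sigma_{rt}.
\]
These two functions have the same mean, and the first vanishes at $u=0$.
Hence
\begin{equation}\label{E:sum}
\E\sum_{r<t}\sigma_{rt}=\frac{sN(N^2-1)}{3(2s-1)},\qquad
\sum_{r<t}\big(\E\sigma_{rt}-\sigma_{rt}(0)\big)=\frac{N(N^2-1)}{6(2s-1)} .
\end{equation}
By cyclic symmetry $\E u=0$, and $\sigma_{rt}$ is convex on the simplex. So
every term of the last sum is nonnegative.

(2) Take $v_r=\zeta^{-jr}$. Integration by parts gives
$\E[\hat u(j)\,v\cdot\nabla H]=N$ and
$\E|v\cdot\nabla H|^2=\E H''(v,\bar v)$. At $u=0$ the Hessian
(\ref{E:hess}) equals $sNj(N-j)$, because
\[
\sum_{r=1}^{N-1}\frac{\sin^2(\pi jr/N)}{\sin^2(\pi r/N)}=j(N-j).
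\]
By (\ref{E:sum}) and $|v_r-v_t|\leq2$, its mean is at most
$sNj(N-j)+N^3/3$. The Cauchy-Schwarz inequality gives
\[
\E|\hat u(j)|^2\geq\frac{N^2}{sNj(N-j)+N^3/3}.
\]
This implies (2), since $N^2\leq3Nj(N-j)$.

(3) This is the classical Bogoliubov inequality in the form used by Mermin
\cite{Me}. On the torus take $v_r=z_r^{-d}$ and
$Y=\sum_r\partial v_r/\partial x_r-v\cdot\nabla H$. Integration by parts
and (\ref{E:sum}) give
\[
|\E[p_dY]|=dN,\qquad
\E|Y|^2=Nd^2+\E H''(v,\bar v)\leq Nd^2+sN^3/2 .
\]
For $d\geq N^2$ it follows that
\[
\frac{\E|p_d|^2}{N^2}\geq\frac1{N+sN^3/(2d^2)}
\geq\frac1{N+s/(2N)}\geq\frac Ns. \qedhere
\]
\end{proof}

When the entries of $\ell$ are distinct modulo $N$, define for $1\leq j<N$
\[
q_j=\sum_{\ell_a-\ell_b\equiv j\ (N)}(\ell_a-\ell_b)^2 .
\]

\begin{lemma}\label{L:residue}
One has $q_j\geq Nj(N-j)$. If the entries of $\ell$ are not consecutive,
then $q_1\geq N(N-1)+2N^2$.
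\end{lemma}

\begin{proof}
The sum has $N$ terms. The corresponding differences $d$ add up to zero,
since each index occurs once as $a$ and once as $b$. Hence
\[
q_j-Nj(N-j)=\sum_d(d-j)(d-j+N).
\]
Each summand has the form $N^2n(n+1)$ with $n\in\mathbb Z$. It is zero for
$d\in\{j,j-N\}$ and at least $2N^2$ otherwise. If $j=1$ and all summands
vanish, then exactly one difference is $1-N$ and the others are $1$. In
that case the entries are consecutive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:G}]
If some difference $d=\ell_a-\ell_b$ is at least $N^2$, then
(\ref{E:fischer}) and Lemma \ref{L:moments}(3) give $\E G_\ell\leq1-N/s$.
So assume that all differences have absolute value less than $N^2$.

If a nonzero difference $d$ is divisible by $N$, then
$|p_d|\geq\sum_r\cos(du_r)\geq N-d^2|u|^2/2$. By Lemma \ref{L:moments}(1),
$\E|p_d|\geq N/2$. Then (\ref{E:fischer}) gives $\E G_\ell\leq3/4$, which is
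more than enough.

It remains to treat entries that are distinct modulo $N$. We may take
$\phi=0$. Let $K^0$ have zero diagonal and entries
$K^0_{ab}=id\,\hat u(d)/N$, where $d=\ell_a-\ell_b$. Put $X=N^2|u|$, and let
$\|\cdot\|$ be the Hilbert-Schmidt norm. By Parseval's identity and
$q_j\leq N^5$,
\[
\tau:=\|K^0\|^2=\frac1{N^2}\sum_{j=1}^{N-1}q_j|\hat u(j)|^2\leq X^2 .
\]
Since $|p_d-id\,\hat u(d)|\leq d^2|u|^2/2$, we also have
$\|K-K^0\|\leq X^2/2$. We claim that
\begin{equation}\label{E:taylor}
G_\ell\leq1-\tau/2+2X^3 .
\end{equation}

If $X>1/2$, this follows from $G_\ell\leq1$ and $\tau/2\leq X^3$. If
$X\leq1/2$, then $\|K\|\leq5X/4<1$ and $\|K\|^2\geq\tau-X^3$. Apply
$\log(1+y)\leq y-y^2/2+y^3/3$ to the eigenvalues of $K$, whose sum is zero.
Then use $e^y\leq1+y+y^2/2$ for $y\leq0$. We obtain
\[
G_\ell\leq1-\tfrac12\|K\|^2+\tfrac13\|K\|^3+\tfrac18\|K\|^4,
\]
and (\ref{E:taylor}) follows.

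By Lemma \ref{L:moments}(2) and Lemma \ref{L:residue},
\[
\E\tau\geq\Big(1-\frac Ns\Big)\frac1s\sum_{j=1}^{N-1}\frac{q_j}{Nj(N-j)}
\geq\Big(1-\frac Ns\Big)\frac{N+1}s .
\]
Taking expectations in (\ref{E:taylor}) and using Lemma \ref{L:moments}(1),
we find
\[
\E G_\ell\leq1-\frac{N-1}{2s}
-\frac1s\Big(1-\frac{N(N+1)}{2s}-\frac{6N^6}{\sqrt s}\Big).
\]
The last bracket is positive for $s\geq49N^{12}$.
\end{proof}

\begin{thebibliography}{ONDS}

\bibitem[DGIL]{DGIL} P. Di Francesco, M. Gaudin, C. Itzykson and F. Lesage,
\emph{Laughlin's wave functions, Coulomb gases and expansions of the
discriminant}, Int. J. Mod. Phys. A 9 (1994), 4257--4351;
arXiv:hep-th/9401163.

\bibitem[D]{D} G. V. Dunne, \emph{Slater decomposition of Laughlin states},
Int. J. Mod. Phys. B 7 (1993), 4783--4813; arXiv:cond-mat/9306022.

\bibitem[G]{G} I. J. Good, \emph{Short proof of a conjecture by Dyson},
J. Math. Phys. 11 (1970), 1884.

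\bibitem[H]{H} F. D. M. Haldane, \emph{Fractional quantization of the Hall
effect: a hierarchy of incompressible quantum fluid states}, Phys. Rev.
Lett. 51 (1983), 605--608.

\bibitem[L]{L} R. B. Laughlin, \emph{Anomalous quantum Hall effect: an
incompressible quantum fluid with fractionally charged excitations}, Phys.
Rev. Lett. 50 (1983), 1395--1398.

\bibitem[Ly]{Ly} R. Lyons, \emph{Determinantal probability measures}, Publ.
Math. Inst. Hautes \'Etudes Sci. 98 (2003), 167--212.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Me]{Me} N. D. Mermin, \emph{Crystalline order in two dimensions},
Phys. Rev. 176 (1968), 250--254.

\bibitem[MR]{MR} G. Moore and N. Read, \emph{Nonabelions in the fractional
quantum Hall effect}, Nucl. Phys. B 360 (1991), 362--396.

\bibitem[ONDS]{ONDS} G. Ortiz, Z. Nussinov, J. Dukelsky and A. Seidel,
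\emph{Repulsive interactions in quantum Hall systems as a pairing problem},
Phys. Rev. B 88 (2013), 165303; arXiv:1306.3268.

\bibitem[RR]{RR} N. Read and E. Rezayi, \emph{Beyond paired quantum Hall
states: parafermions and incompressible states in the first excited Landau
level}, Phys. Rev. B 59 (1999), 8084--8092.

\bibitem[S]{S} J. R. Stembridge, \emph{First layer formulas for characters
of $SL(n,\mathbb C)$}, Trans. Amer. Math. Soc. 299 (1987), 319--350.

\bibitem[TK]{TK} S. A. Trugman and S. Kivelson, \emph{Exact results for the
fractional quantum Hall effect with general interactions}, Phys. Rev. B 31
(1985), 5280--5284.

\bibitem[ZL1]{ZL1} J. M. Zhang and Y. Liu, \emph{Geometric entanglement in
the Laughlin wave function}, New J. Phys. 19 (2017), 083019.

\bibitem[ZL2]{ZL2} J. M. Zhang and Y. Liu, \emph{Complexity of the Laughlin
wave function from the Dyson-orbital perspective}, arXiv:2606.05502.

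\end{thebibliography}

\end{document}
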